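\documentclass[12pt]{iopart}
\usepackage{amssymb}
\begin{document}

\title{Regular decoupling sector and asymptotically flat black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Gravitational Decoupling of a Schwarzschild seed gives an acceptable black hole if the decoupling sector obeys the Cosenza--Herrera--Esculpi--Witten regularity condition. We first show that the Minimal Geometric Deformation cannot do so: for any black hole seed and any closure, a non--trivial asymptotically flat minimal deformation has a decoupling sector that violates the null energy condition. We then deform both metric potentials and solve the regularity condition in terms of one free function. We prove that an asymptotically flat hairy black hole with anisotropy constant $c$, horizon radius $r_h$ and mass $M$, satisfying the dominant and strong energy conditions on both sides of the horizon, exists if and only if $c\ge 1/2$ and $M>r_h/2$. For every $c>1/2$ we give explicit analytic solutions with matter on the horizon. None of these black holes has an inner horizon.
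\end{abstract}

\section{Introduction}\label{intro}

A known solution of Einstein's equations can be extended by adding a source $\theta_{\mu\nu}$ and deforming the metric accordingly. Gravitational Decoupling does this systematically, either by changing $g^{rr}$ alone, which is the Minimal Geometric Deformation (MGD) \cite{ovalle2017}, or by changing both potentials \cite{ovalle2019}. Applications of MGD to black holes include \cite{ovalle2018,rincon,tello26}. The new sector always needs one extra condition, and equations of state are the usual choice.

Contreras, Tello-Ortiz and Maurya \cite{ctm} proposed to close the system for exterior solutions with the regularity condition of Cosenza, Herrera, Esculpi and Witten \cite{cosenza}. This condition goes back to Bowers and Liang \cite{bowers}, and has also been used to decouple stellar interiors \cite{abellan,sharif}. In \cite{ctm} the minimal deformation was written as an integral of the seed $g_{tt}$ and evaluated for Schwarzschild. The result is not asymptotically flat, and its branch with positive density violates the strong energy condition. Thus it was left open whether a regular decoupling sector can surround an isolated black hole with ordinary matter.

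Later work does not settle this question. The hairy black holes of \cite{hairy,minkowski} satisfy the strong, the dominant or the weak energy condition, and examples that satisfy all of them are known \cite{cho,wang}. However, these metrics have $g_{tt}g_{rr}=-1$, which, as we shall see, is incompatible with the regularity condition unless the hair is trivial. The closest study is that of Fonseca {\it et al} \cite{fonseca}, who surround a black hole with matter obeying the low--pressure form of the same condition. They assume non--negative pressures and an inner edge outside the horizon, and find that the anisotropy constant must be at least $1/2$. The value $1/2$ gives the Einstein cluster \cite{einstein,cardoso}. For larger values their solutions lose both asymptotic flatness and the dominant energy condition.

In this work we answer the question for every value of the anisotropy constant $c$. We prove that no minimal deformation can succeed, whatever closure is chosen. With both potentials deformed, we prove that asymptotically flat hair obeying all the standard energy conditions exists exactly when $c\ge1/2$, and that it can carry any fraction of the total mass. For $c>1/2$ the solutions are explicit, and the energy conditions hold from infinity down to the singularity.

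Section \ref{MGD} recalls the decoupling equations and establishes the obstruction to MGD. In section \ref{reg} we impose the regularity condition, solve it and construct the black holes. Section \ref{remarks} contains our final remarks. We use $G=1$, unit speed of light, $\kappa^2=8\pi$ and signature $\{-,+,+,+\}$.

\section{Gravitational Decoupling}\label{MGD}

Consider Einstein's equations $G_{\mu\nu}=\kappa^2(T_{\mu\nu}+\alpha\theta_{\mu\nu})$ for the line element
\begin{equation}\label{le}
ds^2=-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2=-A\,dt^2+\frac{dr^2}{AH}+r^2d\Omega^2 .
\end{equation}
The second form also covers the region $A<0$. The metric is Lorentzian when $H>0$. In terms of the advanced time $\bar t$ it reads $-A\,d\bar t^{\,2}+2H^{-1/2}d\bar t\,dr+r^2d\Omega^2$, so it is regular at the zeros of $A$. If the total source has mixed components ${\rm diag}(-\tilde\rho,\tilde p_r,\tilde p_\perp,\tilde p_\perp)$, then
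\begin{eqnarray}
\kappa^2\tilde\rho&=&\frac{1-(rAH)'}{r^2},\label{e1}\\
\kappa^2\tilde p_r&=&\frac{H(rA)'-1}{r^2},\label{e2}\\
\kappa^2\tilde p_\perp&=&H\left(\frac{A''}{2}+\frac{A'}{r}\right)+H'\left(\frac{A'}{4}+\frac{A}{2r}\right),\label{e3}
\end{eqnarray}
where a prime is $d/dr$. A seed $\{\xi,\mu\}$ sourced by $T_{\mu\nu}$ is deformed according to
\begin{equation}\label{def}
\nu=\xi+\alpha g,\qquad e^{-\lambda}=\mu+\alpha f ,
\end{equation}
and MGD is the case $g=0$. We write $\rho$, $p_r$, $p_\perp$ for the components of $\alpha\theta^\mu_\nu$, so that $\alpha$ is included in them.

By a black hole we mean a metric (\ref{le}) with $A$ and $H>0$ smooth, $A(r_h)=0$ for some $r_h>0$, and $A>0$ for $r>r_h$. It is asymptotically flat with mass $M$ if
\begin{equation}\label{af}
A\to1,\qquad r^2A'\to2M,\qquad AH=1-\frac{2M}{r}+o(r^{-1}),
\end{equation}
as $r\to\infty$. It is hairy if $\alpha\theta_{\mu\nu}$ does not vanish identically for $r>r_h$.

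The energy density $\mathcal E$ and the longitudinal pressure $P$ of the decoupling sector are
\begin{equation}\label{frame}
(\mathcal E,P)=(\rho,p_r)\ \ {\rm if}\ A>0,\qquad (\mathcal E,P)=(-p_r,-\rho)\ \ {\rm if}\ A<0 .
\end{equation}
The null energy condition (NEC) requires $\mathcal E+P\ge0$ and $\mathcal E+p_\perp\ge0$. The weak one (WEC) adds $\mathcal E\ge0$, and the strong one (SEC) adds instead $\mathcal E+P+2p_\perp\ge0$. The dominant one (DEC) requires $\mathcal E\ge|P|$ and $\mathcal E\ge|p_\perp|$. Each condition extends to a simple zero of $A$ by continuity.

\subsection{Minimal deformations}\label{nogo}

Let the seed be any asymptotically flat black hole, not necessarily a vacuum one. Set $g=0$ and $h=\alpha f/A$ for $r>r_h$. We assume nothing about $h$ at the horizon. The deformation replaces $H$ by $H+h$, and Eqs. (\ref{e1})--(\ref{e3}) are affine in $H$. Therefore
\begin{equation}\label{nec}
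\kappa^2(\rho+p_r)=-\frac{Ah'}{r},\qquad \kappa^2(\rho+p_\perp)=-\frac{Vh'+2V'h}{4r^2},
\end{equation}
where
\begin{equation}
V=2rA-r^2A'=-r^4\left(\frac{A}{r^2}\right)' .
\end{equation}
The zeros of $V$ are the photon spheres. Monotonicity arguments based on this function are familiar from bounds on photon spheres \cite{hod,cvetic}, and we apply one to the decoupling sector.

Suppose that this sector obeys the NEC for $r>r_h$ and that $h>0$ somewhere. The first equation in (\ref{nec}) gives $h'\le0$, so the set where $h>0$ is an interval $(r_h,r_1)$ with $r_1\le\infty$. On this interval the second equation gives
\begin{equation}
\left(\sqrt h\,V\right)'\le0 .
\end{equation}
The function $A/r^2$ vanishes at $r_h$ and is positive beyond it, so $V(r_2)<0$ at some $r_2\in(r_h,r_1)$. Hence $\sqrt h\,V$ is bounded above by a negative constant on $[r_2,r_1)$. If $r_1$ is finite, this contradicts $h(r_1)=0$. If $r_1=\infty$, then $A/r^2$ increases on $[r_2,\infty)$, which contradicts $A\to1$.

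It follows that $h$ is non--positive and non--increasing. Writing $\delta=-\lim_{r\to\infty}h\in[0,\infty]$, we obtain
\begin{equation}\label{deficit}
-\delta\,A\le\alpha f\le0,\qquad \lim_{r\to\infty}e^{-\lambda}=1-\delta .
\end{equation}
Asymptotic flatness requires $\delta=0$. Consequently, {\it a minimal deformation of an asymptotically flat black hole that preserves asymptotic flatness is either trivial or has a decoupling sector that violates the NEC outside the horizon}.

The bound (\ref{deficit}) is optimal, since for a Schwarzschild seed the constant $h=-\delta$ with $0<\delta<1$ gives Letelier's cloud of strings \cite{letelier}, which obeys the NEC. A violation of the NEC was found in \cite{tello26} for the wormhole branch of MGD, and the argument above shows that the black hole branch does not escape it. The statement concerns $\alpha\theta_{\mu\nu}$ alone, so a non--vacuum seed may compensate for the violation, as in \cite{rincon}.

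\section{Regularity condition in the decoupling sector}\label{reg}

From now on the seed is Schwarzschild, $e^\xi=\mu=1-r_h/r$, and $g$ is allowed to be non--zero. Then $\alpha\theta_{\mu\nu}$ is the whole source, we may drop the tildes in (\ref{e1})--(\ref{e3}), and
\begin{equation}\label{sum}
\kappa^2(\rho+p_r)=-\frac{AH'}{r}.
\end{equation}
By (\ref{frame}), the NEC implies $H'\le0$ on both sides of the horizon. The regularity condition of \cite{cosenza,ctm} is
\begin{equation}\label{chew}
p_\perp-p_r=\frac c2\,r\nu'(\rho+p_r)=-\frac{c}{2\kappa^2}A'H' ,
\end{equation}
with $c$ a constant. The Tolman--Oppenheimer--Volkoff (TOV) equation, $p_r'=-\frac12\nu'(\rho+p_r)+\frac2r(p_\perp-p_r)$, follows from the Bianchi identity. It shows that (\ref{chew}) is equivalent to
\begin{equation}\label{tov}
p_r'=\frac\gamma2\,\nu'(\rho+p_r)=-\frac{\gamma}{2\kappa^2r}A'H',\qquad \gamma\equiv2c-1 .
\end{equation}
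In terms of the metric alone, (\ref{chew}) reads
\begin{equation}\label{master}
\left[(2c+1)r^2A'+2rA\right]H'+2\left(r^2A''-2A\right)H+4=0 .
\end{equation}

If $g_{tt}g_{rr}=-1$, then $H'=0$ and $-\rho=p_r=p_\perp$ is constant, so asymptotic flatness leaves only the vacuum. If instead $A=1-2M/r$, one recovers the solution of \cite{ctm},
\begin{equation}\label{old}
H=1+\alpha c_1(r+\gamma M)^2 .
\end{equation}
Its density is positive at large $r$ only for $\alpha c_1<0$, and then $H$ becomes negative. In the range $c>1/2$, $\alpha c_1<-(\gamma M)^{-2}$ retained in \cite{ctm}, one has $H<0$ for all $r>0$. The solution found there to obey the DEC is therefore not Lorentzian.

We first extract what (\ref{master}) says about horizons. At a point where $A'=0$ it gives
\begin{equation}\label{crit}
r^2HA''=-2+2AH-rAH' .
\end{equation}
If $A'(r_h)$ vanished, (\ref{crit}) would give $A''(r_h)<0$, which is incompatible with $A>0$ outside. Thus $A'(r_h)>0$. Now assume the NEC inside, and let $r_1<r_h$ be the largest zero of $A'$ there. Then $A(r_1)<0$ and $A''(r_1)\ge0$, while the right side of (\ref{crit}) is negative. So there is no such zero, and $A'>0$ and $A<0$ throughout the interior.

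The Kretschmann scalar is a sum of squares that includes $4(1-AH)^2/r^4$, so it exceeds $4/r^4$ inside. Also $|A|\sqrt H$ increases inwards, so the tortoise coordinate converges at $r=0$. Hence, {\it for any $c$, a black hole on $r>0$ obeying (\ref{chew}) and the NEC has a single non--degenerate horizon and a spacelike singularity}. General bounds on the number of horizons in terms of energy conditions are given in \cite{yang}.

Next, consider an asymptotically flat black hole that obeys the WEC outside. The mass function $m=r(1-AH)/2$ satisfies $m'=4\pi r^2\rho\ge0$ and runs from $r_h/2$ to $M$. Thus $M\ge r_h/2$, and under the DEC equality forces a vacuum exterior. Moreover, $p_r\to0$ by (\ref{af}), and (\ref{e2}) can be written as
\begin{equation}\label{force}
rHA'=\frac{2m}{r}+\kappa^2r^2p_r .
\end{equation}
There are three cases.
\begin{enumerate}
\item $c<1/2$. We follow the radial pressure inwards, as in Bekenstein's no--hair argument \cite{bekenstein}; see \cite{shiromizu} for perfect fluids. Since $M>0$, we have $A'>0$ at large $r$. Let $(r_1,\infty)$ be the largest exterior interval on which $A'>0$. There (\ref{tov}) gives $p_r'\le0$, so $p_r\ge0$. Then (\ref{force}) gives $A'(r_1)>0$, whence $r_1=r_h$. On the horizon, (\ref{sum}) gives $p_r=-\rho\le0$. Therefore $p_r\equiv0$, and (\ref{tov}) and (\ref{chew}) give $\rho\equiv p_\perp\equiv0$. The exterior is Schwarzschild.

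\item $c=1/2$. Now (\ref{tov}) gives $p_r\equiv0$, so $\rho(r_h)=0$ and the source is an Einstein cluster \cite{einstein,cardoso}. Given $M>r_h/2$, take a smooth non--decreasing $m$ equal to $r_h/2$ for $r\le3M$ and to $M$ for $r\ge4M$, and obtain $A$ from (\ref{force}). The region $r<3M$ is Schwarzschild up to a rescaling of $t$. Elsewhere $p_\perp=\rho m/[2(r-2m)]$ lies between $0$ and $\rho/2$, so the DEC and the SEC hold.

\item $c>1/2$. Here $p_r$ increases outwards wherever $A'>0$, so it must approach zero from below. This explains why solutions with positive radial pressure, like those of \cite{fonseca}, fail at large distances. We devote the rest of the section to this case.
\end{enumerate}

\subsection{General solution}

Generating functions are a standard tool for static spheres \cite{lake,herrera}. For (\ref{master}) it is convenient to change the independent variable as well. We introduce
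\begin{equation}\label{zF}
z=1+\frac{A}{rA'},\qquad F=-\kappa^2r^2p_r=1-H(rA)' ,
\end{equation}
and regard $F$ as a function of $z$, with a dot denoting $d/dz$. For Schwarzschild, $z=r/r_h$ and $F=0$. From (\ref{zF}),
\begin{equation}\label{aux}
rA'H=\frac{1-F}{z},\qquad AH=(1-F)\,\frac{z-1}{z}.
\end{equation}
Define $S$ and $\omega$ by
\begin{equation}\label{omega}
\omega=\frac{d\ln r}{d\ln z}=1+z(z-1)S .
\end{equation}
Since $r\nu'=1/(z-1)$, we find
\begin{equation}\label{logs}
\frac{\dot A}{A}=\frac{1}{z(z-1)}+S,\qquad \frac{\dot H}{H}=-\frac{\dot F}{1-F}-S .
\end{equation}
Equation (\ref{tov}) is the same as $rF'-2F=\frac\gamma2(rA'H)(rH'/H)$. Multiplying it by $2\omega$ and using (\ref{aux})--(\ref{logs}), we get
\begin{equation}\label{step}
2z\dot F-4F\left[1+z(z-1)S\right]=-\gamma\dot F-\gamma(1-F)S .
\end{equation}
This equation is algebraic in $S$, with solution
\begin{equation}\label{S}
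S=\frac{4F-(\gamma+2z)\dot F}{D},\qquad D=\gamma-\left[\gamma+4z(z-1)\right]F .
\end{equation}
Integrating (\ref{omega}) and (\ref{logs}), we arrive at
\begin{eqnarray}
r=r_h\,z\,\exp\int_1^z(y-1)S(y)\,dy,\label{solr}\\
A=\frac{z-1}{z}\,e^{-\sigma},\qquad H=(1-F)\,e^{\sigma},\qquad \sigma=\int_z^\infty S(y)\,dy .\label{solA}
\end{eqnarray}
Up to the choice of integration constants, every solution has this form on any interval where $A'$, $z$, $z'$ and $D$ do not vanish. The solution (\ref{old}) is the special case $S=0$, for which $F\propto(\gamma+2z)^2$.

Conversely, let $F$ be smooth on $z>0$, with $S$ integrable at infinity and
\begin{equation}\label{adm}
F<1,\qquad D>0,\qquad \omega>0 .
\end{equation}
Then $r$ increases with $z$. Differentiation of (\ref{solr}) and (\ref{solA}) gives $rA'=e^{-\sigma}/z$ and $(rA)'=e^{-\sigma}$, so (\ref{zF}) holds, also at $z=1$. Equation (\ref{step}) then gives (\ref{tov}). We thus obtain a black hole with a regular decoupling sector and horizon at $z=1$. Its decoupling functions are $\alpha g=\ln(A/\mu)$ and $\alpha f=AH-\mu$, and both are smooth across the horizon.

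Let us now turn to the energy conditions. Where $F>0$, put
\begin{equation}\label{chi}
u=-p_r=\frac{F}{\kappa^2r^2},\qquad n=-\frac{ru'}{u}=2-\frac{z\dot F}{\omega F},\qquad \chi=\frac{\gamma}{n}.
\end{equation}
Equations (\ref{tov}) and (\ref{chew}) give
\begin{equation}\label{matter}
\rho=u\left(1+\frac{2(z-1)}{\chi}\right),\qquad p_\perp=u\left(\frac c\chi-1\right).
\end{equation}
Assume $n>0$, and set $z_1=1+c/2$. The combinations that enter the energy conditions follow from (\ref{frame}) and (\ref{matter}), and are listed in table \ref{table1}.

\begin{table}[h!]
\centering
\begin{tabular}{||c|c|c||}
\hline
 & Exterior, $z>1$ & Interior, $0<z<1$\\
\hline
$\mathcal E+P$ & $z-1$ & $1-z$\\
$\mathcal E-P$ & $\chi+z-1$ & $\chi-(1-z)$\\
$\mathcal E+p_\perp$ & $z-1+c/2$ & $c/2$\\
$\mathcal E-p_\perp$ & $\chi-(z_1-z)$ & $\chi-c/2$\\
$\mathcal E+P+2p_\perp$ & $c+z-1-\chi$ & $c+1-z-\chi$\\
\hline
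\end{tabular}
\caption{Matter combinations in units of the positive quantity $2u/\chi$.}
\label{table1}
\end{table}

We see that the DEC and the SEC hold together if and only if
\begin{equation}\label{band}
\chi_-(z)\le\chi\le c+|z-1|,
\end{equation}
where $\chi_-=\max\{c/2,\,1-z\}$ for $z\le1$ and $\chi_-=z_1-z$ for $z\ge1$. The lower bound is automatic for $z\ge z_1$.

\subsection{Asymptotically flat solutions}

We need a function $F$ that satisfies (\ref{adm}) and (\ref{band}) for all $z>0$ and decays fast enough. Choose any $a$ with $c-1/8<a<c$, and define
\begin{equation}
w=a-\frac\gamma4,\qquad j=2-\frac{\gamma}{a+1},\qquad b=\frac{4w(a+1)}{\gamma}.
\end{equation}
Since $c>1/2$, we have $a>c/2$, $w>3/8$, $0<j<2$ and $b>w$. We take
\begin{equation}\label{F}
F=\epsilon\,F_*(z)\,\phi(z),\qquad F_*=\frac{z^j}{(z+b)^{j+2}},
\end{equation}
where $\epsilon>0$ and $\phi$ is a cut--off to be specified below.

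The profile $F_*$ is designed to fit (\ref{band}). Using $(2-j)b=4w$, we find
\begin{eqnarray}
n_*\equiv2-\frac{z\dot F_*}{F_*}=\frac{4(z+w)}{z+b}\in[2-j,4),\\
\chi_*\equiv\frac{\gamma}{n_*}=\frac\gamma4+\frac{w(w+1)}{z+w}.
\end{eqnarray}
The function $\chi_*$ is convex and decreasing, with $\chi_*(0)=a+1$ and $\chi_*(1)=a$. It therefore lies below the line $a+1-z$ on $[0,1]$, and between this line and $a$ for $z\ge1$. In particular,
\begin{equation}\label{upper}
\chi_*\le c+|z-1|-(c-a)\qquad{\rm for}\ z\ge0 .
\end{equation}
In addition, $\chi_*\ge a>c/2$ on $[0,1]$, and $\chi_*\ge a+1-z>z_1-z$ for $z\ge1$. Finally, $\chi_*>1-z$, because
\begin{equation}
w(w+1)-(1-z)(z+w)=z^2-(1-w)z+w^2
\end{equation}
has negative discriminant when $w>1/3$. Thus
\begin{equation}\label{lower}
\chi_*>\chi_-\qquad{\rm on}\ [0,z_1].
\end{equation}

Let $\phi\ge0$ be smooth and non--increasing on $[0,\infty)$, with $\phi(0)=1$ and $\phi(z_1)>0$. We require $\phi$ and $z\dot\phi$ to be $O(1/z)$ at infinity, and
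\begin{equation}\label{cut}
|z\dot\phi|\le L\ \ {\rm for\ all}\ z,\qquad \psi\equiv-\frac{z\dot\phi}{\phi}\le\psi_0\ \ {\rm on}\ [0,z_1],
\end{equation}
for constants $L$ and $\psi_0$. We now show that $\psi_0=\psi_0(c,a)>0$ and $\epsilon_0=\epsilon_0(c,a,L)>0$ can be chosen so that every such $F$ with $\epsilon\le\epsilon_0$ has the desired properties. Below, $O(\epsilon)$ denotes a bound that is uniform in $z$ and depends only on $c$, $a$ and $L$.

Since $|z\dot F_*|\le2F_*$, we have
\begin{equation}
0\le F\le\frac{\epsilon}{(z+b)^2},\qquad |z\dot F|\le\frac{(2+L)\,\epsilon}{(z+b)^2}.
\end{equation}
It follows that $D=\gamma+O(\epsilon)$ and
\begin{equation}
\omega=1+\frac{(z-1)\left[4zF-(\gamma+2z)z\dot F\right]}{D}=1+O(\epsilon).
\end{equation}
For small $\epsilon$, therefore, (\ref{adm}) holds and $\omega\ge1/2$. Where $\phi=0$, both $F$ and $\dot F$ vanish, and so does the source. Where $\phi>0$, Eq. (\ref{chi}) gives
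\begin{equation}
n=2+\frac{n_*-2+\psi}{\omega}=n_*+\frac\psi\omega+O(\epsilon).
\end{equation}
Because $\psi\ge0$ and $n_*\ge2-j>0$, we get $0<\chi\le\chi_*+O(\epsilon)$. By (\ref{upper}), the upper bound in (\ref{band}) holds for small $\epsilon$. On $[0,z_1]$ we have $|n-n_*|\le2\psi_0+O(\epsilon)$. The inequality (\ref{lower}) is strict on a compact interval, so the lower bound in (\ref{band}) holds if we choose first $\psi_0$ and then $\epsilon_0$ small enough. This proves the DEC and the SEC for all $z>0$.

It remains to examine the two ends. As $z\to0$, $S=O(z^{j-1})$ is integrable, so $r/z$ has a positive limit. As $z\to\infty$, the functions $F$, $z\dot F$ and $S$ are $O(z^{-3})$. Hence $\sigma=O(z^{-2})$ and $r=2Mz+O(1)$, with
\begin{equation}\label{mass}
2M=r_h\,e^{I},\qquad I=\int_1^\infty(z-1)S\,dz .
\end{equation}
The solution thus covers the whole range $0<r<\infty$. Both $A$ and $AH$ equal $1-2M/r+O(r^{-2})$, and $r^2A'=re^{-\sigma}/z\to2M$, so (\ref{af}) holds. The density is $O(r^{-4})$ and the pressures are $O(r^{-5})$. On the horizon, $\rho=F(1)/(\kappa^2r_h^2)>0$.

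Although $\epsilon$ is small, the mass of the hair need not be. Take $\phi=1/(1+\beta z)$, that is,
\begin{equation}\label{explicit}
F=\frac{\epsilon\,z^j}{(z+b)^{j+2}(1+\beta z)} .
\end{equation}
Conditions (\ref{cut}) hold with $L=1/4$ whenever $0<\beta\le\psi_0/z_1$, so $\epsilon_0$ does not depend on $\beta$. By dominated convergence, $I(\epsilon,\beta)$ is continuous and tends to zero as $\epsilon\to0$ at fixed $\beta$. For $z\ge z_2=\max\{1,jb/2\}$ we have $\dot F\le0$ and $D\le\gamma$, whence $S\ge4F/\gamma$. On $[1,z_2]$, $S$ is bounded uniformly in $\beta$. Since $F_*\sim z^{-2}$, monotone convergence gives $I\to\infty$ as $\beta\to0$ at fixed $\epsilon$. The set of parameters is connected, so $I$ takes every positive value.

The solutions (\ref{explicit}) are analytic, with $\mathcal E>0$ everywhere. The integrals in them can also be made elementary. Indeed, $a$ can be chosen so that $Nj$ is an integer for some positive integer $N$, and then $z$ and $F$ are rational functions of $[z/(z+b)]^{1/N}$.

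Combining this construction with cases (i) and (ii), we reach our main result, which is summarized in table \ref{table2}.

\begin{quote}
{\it An asymptotically flat hairy black hole of horizon radius $r_h$ and mass $M$, whose source obeys the regularity condition (\ref{chew}), the DEC and the SEC for all $r>0$, exists if and only if $c\ge1/2$ and $M>r_h/2$. For $c>1/2$, every such pair $(r_h,M)$ is realized by the analytic solution (\ref{solr}), (\ref{solA}), (\ref{explicit}), whose density on the horizon is positive.}
\end{quote}

\begin{table}[h!]
\centering
\begin{tabular}{||c|c|c|c||}
\hline
$c$ & Exterior source & $2M/r_h$ & $\rho(r_h)$\\
\hline
$<1/2$ & vacuum only & $1$ & $0$\\
\hline
$=1/2$ & Einstein cluster & any value $>1$ & $0$\\
\hline
$>1/2$ & e.g. Eq. (\ref{explicit}) & any value $>1$ & can be $>0$\\
\hline
\end{tabular}
\caption{Asymptotically flat black holes with a regular decoupling sector obeying the DEC and the SEC.}
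\label{table2}
\end{table}

The same formulae show how short the hair can be. Let $c>1/2$, assume the DEC, and let $R>r_h$ be the smallest radius beyond which the source vanishes. Then $u(R)=0$ and $z(R)=R/2M$. Near $R$, Eqs. (\ref{tov}) and (\ref{chew}) give
\begin{equation}
\rho+p_r=-\frac2\gamma(z-1)\,ru',\qquad \rho-p_\perp=2u+\frac2\gamma(z_1-z)\,ru' .
\end{equation}
If $z(R)<z_1$, the DEC gives $0\le-u'\le Cu$ just below $R$, for some constant $C$. Gronwall's inequality then forces $u=0$ there, so the source vanishes there too, contrary to the choice of $R$. Hence
\begin{equation}\label{short}
R\ge(c+2)M .
\end{equation}
The constant is optimal. For any $z_3>z_1$ we may take $\phi=1$ on $[0,z_1]$ and $\phi>0$ exactly for $z<z_3$, which gives $R=2Mz_3$. An inequality of the same form was obtained in \cite{fonseca} for the inner edge of a detached shell, with the central mass in place of $M$. Equation (\ref{short}) concerns the outer edge and the total mass.

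\subsection{Uniform density solution}

For $c=3/2$ there is an example that is rational in $r$. With $x=r/R\le1$ and positive constants $s$ and $q$, let
\begin{equation}
B=1-\frac sx-qx^2,\qquad K=1-s+\frac q2\left(1-3x^2\right),
\end{equation}
and
\begin{equation}\label{uniform}
ds^2=-(1-s-q)\frac BK\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2 .
\end{equation}
Here $H=K/(1-s-q)$. Equations (\ref{e1}) and (\ref{sum}) give $\kappa^2\rho=3q/R^2$ and $p_r=\rho(B/K-1)$, so (\ref{tov}) holds with $\gamma=2$. At $x=1$ we have $B=K$ and $p_r=0$. The metric therefore joins a Schwarzschild exterior of mass $M=(s+q)R/2$ with no surface layer, although the density jumps there. For $s=0$ it reduces to a Bowers--Liang sphere \cite{bowers}.

Take $1/3\le s\le1/2$ and $0<q\le1/21$. Then $xB$ increases from $-s$ to a positive value, so there is exactly one horizon. Define
\begin{eqnarray}
Y=K-B=s\left(\frac1x-1\right)+\frac q2(1-x^2),\\
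W=K\,r\left(\frac BK\right)'=1-B-\frac{3qx^2Y}{K},
\end{eqnarray}
so that $p_r=-\rho Y/K$ and $p_\perp=\rho\left(\frac34W-Y\right)/K$. In the stated range, $9q\le K<1$ and $0\le Y\le1-B$, whence $0<W\le1-B$.

Using (\ref{frame}), we see that the NEC and $\mathcal E\ge P$ hold on both sides of the horizon. In units of $\rho/K$, the two remaining combinations satisfy
\begin{eqnarray}
\mathcal E-p_\perp&\ge&B+2Y-\frac34W\ \ge\ 1-2s+q+\frac{s}{4x}-\frac{11}{4}qx^2\nonumber\\
&\ge&1-\frac74(s+q)\ \ge\ \frac1{24},
\end{eqnarray}
and
\begin{eqnarray}
\mathcal E+P+2p_\perp&=&|B|-2Y+\frac32W\nonumber\\
&=&|B|+\frac B2\left(1+\frac{9qx^2}{K}\right)+2s-\frac12-q-\frac32qx^2\nonumber\\
&\ge&2s-\frac12-\frac52q\ \ge\ \frac1{21}.
\end{eqnarray}
Thus (\ref{uniform}) obeys the DEC and the SEC at every radius.

\section{Final remarks}\label{remarks}

We have decided when a Schwarzschild seed with a regular decoupling sector describes an isolated black hole surrounded by matter that obeys the energy conditions. The failure of the minimal deformation found in \cite{ctm} is not caused by the regularity condition: for any black hole seed and any closure, the NEC in the decoupling sector and asymptotic flatness force $f=0$. Once $g_{tt}$ is deformed too, the condition can be solved by two quadratures, and the value $c=1/2$ separates a no--hair regime from a regime with an infinite--dimensional family of solutions. For each $c>1/2$ this family contains analytic black holes of any mass $M>r_h/2$ that satisfy the DEC and the SEC everywhere. They have a single horizon and a spacelike singularity.

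The source has been treated as an effective anisotropic fluid. The regularity condition constrains equilibrium only and does not fix the response of this fluid to perturbations, so we make no claim about stability. Finding a field theory that realizes these solutions, and extending them to rotating seeds, remain open problems.

\end{document}
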